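\documentclass{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\Rb}{\overline R}
\newcommand{\class}[1]{\par\smallskip\noindent\fbox{\textbf{#1}}\ }

\begin{document}
\title{\textbf{Pure Spinors and the Classification of Prime $\Q$-Fano Threefolds in Takagi's Eight Classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
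Takagi obtained one family of prime $\Q$-Fano threefolds for each of the classes No.~308, 501, 512, 550, 577, 872, 878 and 1766 of the Graded Ring Database by cutting a key variety $\Pi$. We prove that these classes contain exactly seventeen deformation families of prime $\Q$-Fano threefolds: three for No.~501 and two for each of the others. We give the equations of every member of anticanonical codimension four, show that such a member is a section of $\Pi$ exactly when it belongs to one of Takagi's eight families, and compute Hodge numbers and numbers of moduli. The threefolds are described as sextic covers of weighted projective $3$-spaces, governed by pure spinors.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Background}

The ground field is $\C$. A \emph{$\Q$-Fano threefold} is a projective threefold $X$ with terminal singularities and ample $H:=-K_X$. We call it \emph{prime} if it is $\Q$-factorial and $H$ generates the Weil divisors modulo numerical equivalence. We put $R=\bigoplus_n H^0(X,nH)$ and write ${\rm ac}_X$ for the codimension of $X$ in the embedding given by minimal generators of $R$. The \emph{numerical data} of $X$ are its Hilbert series and its basket. A \emph{deformation family} is an irreducible component of the moduli stack of prime $\Q$-Fano threefolds.

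Building on Taylor's unprojections \cite{Tay}, Takagi \cite{T1} defined a Gorenstein affine variety $\Pi_\A^{14}$ by nine equations $F_1,\dots,F_9$. For each of the eight classes of \cite{GRDB} in Table~\ref{tab}, let $\Pi_\PP^{14}$ be his weighted projectivization of $\Pi_\A^{14}\times\A^1$, the last coordinate having weight one. His main theorem \cite[Thm.~1.2]{T1} (see also \cite{T2}) gives a weighted complete intersection in $\Pi_\PP^{14}$ which is a quasi-smooth prime $\Q$-Fano threefold of that class, with ${\rm ac}_X=4$ and with a quasi-smooth anticanonical $K3$ surface.

This leaves open whether there are other prime threefolds in these classes. In \cite{T3}, which constructs Sarkisov links for the known examples, Takagi records the expectation that each class contains two topologically distinct families, in analogy with Tom and Jerry \cite{BKR}. We determine all the families. The expected second family always exists, and No.~501 has a third.

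\subsection{Affine key variety $U_\A^{11}$}

Arrange sixteen coordinates $m_{ij}$ $(0\le i,j\le3)$ into $\psi=\xi+\eta+\zeta\in\Lambda^1\C^5\oplus\Lambda^3\C^5\oplus\Lambda^5\C^5$ by
\begin{equation}\label{dict}
\begin{gathered}
\xi=(m_{00},m_{01},m_{02},m_{10},m_{20}),\qquad \zeta_{12345}=-m_{33},\\
(\eta_{123},\eta_{124},\eta_{125},\eta_{134},\eta_{135})=(m_{03},3m_{11},3m_{21},3m_{12},3m_{22}),\\
(\eta_{145},\eta_{234},\eta_{235},\eta_{245},\eta_{345})=(-m_{30},m_{13},m_{23},-m_{31},-m_{32}).
\end{gathered}
\end{equation}
We call $\psi$ a \emph{pure spinor} if
\begin{equation}\label{pure}
\xi\wedge\eta=0,\qquad \iota_i\eta\wedge\iota_i\eta=2\xi_i\,\iota_i\zeta\quad(1\le i\le5),
\end{equation}
where $\iota_i$ is contraction. These ten quadrics generate the prime ideal of the $11$-dimensional cone $\Sp$ over the spinor tenfold. It is preserved by multiplication by $e^A=1+A+\frac12A\wedge A$ for $A\in\Lambda^2\C^5$.

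\begin{defn}
Let $U_\A^{11}\subset\Sp\times\A(e_{00},e_{01},e_{10},e_{11})$ be defined by
{\small
\begin{align*}
G_{00}&=(e_{00}+m_{11})(e_{00}-2m_{11})-m_{00}(e_{11}+m_{22})+m_{01}(e_{10}+2m_{21})+m_{10}(e_{01}+2m_{12})-m_{02}m_{20},\\
G_{01}&=(e_{00}+m_{11})(e_{01}-m_{12})-m_{01}(e_{11}+m_{22})+m_{02}(e_{10}+2m_{21})+m_{10}m_{13}-m_{03}m_{20},\\
G_{02}&=(e_{01}-m_{12})(e_{01}+2m_{12})-m_{02}(e_{11}-2m_{22})+m_{03}(e_{10}-m_{21})-m_{13}(e_{00}-2m_{11})-m_{01}m_{23},\\
G_{12}&=(e_{01}-m_{12})(e_{11}+m_{22})+m_{13}(e_{10}+2m_{21})-m_{23}(e_{00}+m_{11})+m_{02}m_{32}-m_{03}m_{31},\\
G_{22}&=(e_{11}+m_{22})(e_{11}-2m_{22})+m_{23}(e_{10}+2m_{21})+m_{32}(e_{01}+2m_{12})-m_{33}(e_{00}+m_{11})-m_{13}m_{31},\\
G_{11}&=e_{00}e_{11}+e_{01}e_{10}-2(m_{11}e_{11}-m_{12}e_{10}-m_{21}e_{01}+m_{22}e_{00})\\
&\quad-\tfrac12(m_{00}m_{33}+m_{11}m_{22}+m_{03}m_{30}+m_{12}m_{21}-m_{01}m_{32}-m_{10}m_{23}-m_{02}m_{31}-m_{20}m_{13}),
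\end{align*}}%
and by $G_{10},G_{20},G_{21}$, obtained by \emph{transposition}, that is, by reversing every pair of indices.
\end{defn}

\begin{table}[ht]
\centering
\caption{The eight classes. In a basket, $r$ stands for $\frac1r(1,1,r-1)$ and $5'$ for $\frac15(1,2,3)$.}\label{tab}
\smallskip
\begin{tabular}{|c|c|c|c|l|c|c|}\hline
No.&$(a,b,c)$&$d$&$\delta$&Basket&$\mu$&$h$\\\hline\hline
308&$(5,6,6)$&4&2&$2,3,5',6,6$&16&14\\
501&$(3,6,8)$&4&2&$2,3,3,3,3,8$&19&16\\
512&$(3,5,7)$&3&2&$3,3,3,5',7$&19&16\\
550&$(3,4,6)$&2&2&$2,3,3,3,4,6$&20&16\\
872&$(3,3,5)$&1&2&$3,3,3,3,3,5$&22&17\\\hline
577&$(3,4,5)$&3&1&$2,3,3,3,5,5$&17&13\\
878&$(3,3,4)$&2&1&$3,3,3,3,4,4$&18&13\\
1766&$(2,3,3)$&1&1&$2,2,3,3,3,3,3$&21&14\\\hline
\end{tabular}
\end{table}

For a class in Table~\ref{tab}, let $B=\C[x,y,z,w]$ with weights $(1,a,b,c)$, and set
\[
\deg m_{ij}=d+i\delta+j,\qquad \deg e_{ij}=d+\delta+1+i\delta+j,\qquad N=2d+3\delta+3=a+b+c.
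\]
The Hilbert series of the class is
\begin{equation}\label{hilb}
\frac{1+\sum t^{\deg e_{ij}}+t^N}{(1-t)(1-t^a)(1-t^b)(1-t^c)},
\end{equation}
so $H^3=6/abc$. A pure spinor $\psi$ with entries in $B$ of these degrees defines
\[
X_\psi={\rm Proj}\,B[e_{00},e_{01},e_{10},e_{11}]/(G_{ij}).
\]
We have $\deg\xi_i=d+\varepsilon_i$ with $\varepsilon=(0,1,2,\delta,2\delta)$. Below, $A\in\Lambda^2B^5$ always has $\deg A_{ij}=\varepsilon_i+\varepsilon_j$.

\begin{defn}
The spinor $\psi$ is of \emph{type $0$} if $\psi=e^A\xi$. It is of \emph{type $k\in\{1,2\}$} if
\[
\psi=e^A(\Phi g+f\Lambda^3\Phi),
\]
where $g=(g_1,g_2,g_3)$ is a regular sequence in $B$ of degrees $(ka,b,c)$, $\Phi$ is a $5\times3$ matrix with $\deg\Phi_{ij}=\deg\xi_i-\deg g_j$, $\Lambda^3\Phi$ is the wedge product of its columns, and $\deg f=\sum\deg g_j-2d$.
\end{defn}

\subsection{Main Theorem}

\begin{thm}\label{main}
Fix one of the eight numerical data in Table~\ref{tab}.

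\smallskip\noindent$(1)$ The prime $\Q$-Fano threefolds with these data form exactly two deformation families $\F_0,\F_1$, except for No.~$501$, where they form exactly three, $\F_0,\F_1,\F_2$.

\smallskip\noindent$(2)$ A general member $X$ of $\F_k$ is quasi-smooth with ${\rm ac}_X=4$ and $h^{2,1}(X)=h-k$, and its anticanonical divisor is a quasi-smooth $K3$ surface. The family $\F_k$ is unirational of dimension $\mu-k$.

\smallskip\noindent$(3)$ Every member $X$ of $\F_k$ with ${\rm ac}_X=4$ is isomorphic to $X_\psi$ for some $\psi$ of type $k$. It is a weighted complete intersection in $\Pi_\PP^{14}$, with $\OO_X(1)=\OO_X(H)$, if and only if $k=0$.

\smallskip\noindent$(4)$ For No.~$501$ and $512$, every member has ${\rm ac}_X=4$.
\end{thm}

Assertion (1) assumes nothing about the codimension, the types of the terminal points, or the anticanonical divisor. For the six classes not covered by (4), we do not decide whether some special member has ${\rm ac}_X>4$.

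The relation between Gorenstein algebras of length six and the spinor variety is due to Ranestad and Schreyer \cite{RS}; Dias \cite{D} studied it for sextic covers. We rederive it in the coordinates we need. The comparison between deformations of a Fano threefold and of its $K3$ section follows Beauville \cite{Be}. Assertion (1) also uses Sano's smoothing theorems, stated in Section~\ref{sec:proof}.

\subsection{Structure of the paper}

Sections~\ref{sec:pre} and~\ref{sec:hsop} show that $X$ is a sextic cover of $\PP(1,a,b,c)$ if ${\rm ac}_X=4$. Sections~\ref{sec:alg} and~\ref{sec:nf} attach a pure spinor to the cover and find its normal form. Section~\ref{sec:Pi} identifies type $0$ with Takagi's construction, and Section~\ref{sec:exist} constructs the nine new families. Section~\ref{sec:normal} treats threefolds of arbitrary codimension. Section~\ref{sec:proof} completes the proof.

\section{Preliminary results}\label{sec:pre}

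Unless stated otherwise, $X$ is a prime $\Q$-Fano threefold in one of the eight classes. We regard $X$ and its subschemes as stacks. Thus, near a point of index $r$, we work equivariantly on the index one cover, and local sections of $\OO(n)=\OO(nH)$ are functions of weight $n\bmod r$. The word \emph{coarse} refers to the underlying scheme, and \emph{quasi-smooth} means smooth as a stack. If the indices of all points on a curve divide $\ell$, its degree lies in $\frac1\ell\Z$.

By the classification of terminal singularities and their baskets \cite{R}, the weights of the cotangent space at a point of $X$ of index $r\ge4$ are restricted as follows:
\begin{equation}\label{weights}
\text{$1,2,3$ at a point $5'$;\quad nonzero for $r=4$ in No.~550;\quad in $\{0,\pm1\}$ otherwise.}
\end{equation}

\subsection{Class groups}

\begin{lem}\label{Cl}
If $X$ is a $\Q$-factorial $\Q$-Fano threefold of Picard number one with our numerical data, then ${\rm Cl}\,X=\Z H$. The same holds for a quasi-smooth $S\in|H|$ whose class group has rank one.
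\end{lem}

\begin{proof}
Numerically trivial classes are torsion. If $\tau$ has prime order $p$, then $\chi(\pm\tau)\le0$. Reid's Riemann--Roch formulas \cite{R}, for $\chi(\tau)+\chi(-\tau)$ on $X$ or for $\chi(\tau)$ on $S$, give $\sum j(r-j)/2r\ge2$. Here the sum is over the basket points with $p\mid r$, and $0\le j<r$ depends on the point. Hence $\sum_{p\mid r}r\ge16$, contrary to Table~\ref{tab}.

If $I$ is the Gorenstein index, then $I$ times the top self-intersection of a Weil divisor is an integer. Since $IH^3\in\{1,2,3,6\}$ is squarefree, $H$ is not divisible.
\end{proof}

Thus $R$ is the Cox ring of $X$, and is a UFD. It is Gorenstein with $\omega_R=R(-1)$ by Kawamata--Viehweg vanishing.

\subsection{The curve $\Gamma$}

Choose $0\ne x\in R_1$ and general $y\in R_a$, $z\in R_b$. The surface $S=\{x=0\}$ is integral. Put $\Rb=R/(x,y)$ and $\Gamma=\{x=y=0\}$, with cycle $\sum n_iC_i$. Then
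\[
\deg\Gamma=6/bc,\qquad\omega_\Gamma=\OO(a),\qquad H^0(\OO_\Gamma(n))=\Rb_n,\qquad \Rb_n=0\quad(0<n<b).
\]
Write $\chi_C(n)=\chi(\OO_C(n))$. Let $C\subset\Gamma$ be a subcurve without embedded points, with ideal $I_C\subset\Rb$ and residual curve $C'$. Duality and linkage give
\begin{equation}\label{link}
H^1(\OO_C(n))^*=(0:I_C)_{a-n},\qquad 0\to\omega_{C'}(-a)\to\OO_\Gamma\to\OO_C\to0.
\end{equation}
If $C$ and $C'$ have no common component, it follows that
\begin{equation}\label{meet}
h^0(\OO_{C\cap C'}(n))=\chi_C(n)+\chi_C(a-n).
\end{equation}

Call an integral curve $C$ \emph{of rational type} if $H^1(\OO_C(n))=0$ for all $n\ge0$. Its coarse curve is then $\PP^1$, and $\chi_C(n)\ge0$ for $n\ge0$. From \eqref{link} we get the following.
\begin{itemize}
\item If $a<b$, then $H^1(\OO_\Gamma)=0$, so the components of $\Gamma$ form no cycle. If moreover $\Gamma$ is not integral, every $C_i$ is of rational type.
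\item If $a=b$, then $h^1(\OO_\Gamma)=1$, and $\Gamma$ is a general member of the pencil $\langle y,z\rangle$ on $S$. Its fixed components are those on which $z$ vanishes. They are of rational type, because $z^2\neq0$ in $\Rb$.
\end{itemize}

For an integral curve $C$ and a point $\p$ of index $r$, let $r\,o_\p(n)$ be the least intersection number, on the index one cover, of $C$ with a function of weight $n$. Put $\alpha_\p=o_\p(1)$ and $\gamma_\p=o_\p(-1)$. If the coarse curve is smooth at the non-Gorenstein points of $X$, then $o_\p(n)\equiv n\alpha_\p\bmod\Z$ and
\begin{equation}\label{RR}
\chi_C(n)=\chi_C(0)+n\deg C-\sum_\p o_\p(n).
\end{equation}
In particular, for a curve of rational type and degree less than $1$, the sum $\sum\alpha_\p$ is $\deg C$ or $1+\deg C$.

\begin{lem}\label{local}
Let $\p$ be a quotient point of type $\frac1r(1,1,r-1)$.

\noindent$(1)$ If $\p\in C$ and the coarse curve is smooth there, then $\alpha_\p+\gamma_\p=1$, and $o_\p(n)=\min\{n\alpha_\p,(r-n)\gamma_\p\}$ for $0\le n\le r$.

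\noindent$(2)$ We have $\sum n_i\alpha_\p(C_i)\equiv-a/r\bmod\Z$. This also holds at any point of index $r$ dividing $a$.

\noindent$(3)$ If $S$ is not quasi-smooth at $\p$, then $\sum n_i\gamma_\p(C_i)\ge\bar a(r+1)/r$, where $0\le\bar a<r$ is the residue of $a$.
\end{lem}

\begin{proof}
Let $u_1,u_2,u_3$ be coordinates of weights $1,1,-1$. The coarse maximal ideal is generated by products of functions of weights $1$ and $-1$. The functions of weight $n$ are generated by $u_3^{r-n}$ and the monomials of degree $n$ in $u_1,u_2$. This gives (1).

The sum in (2) is the local intersection number on $X$ of $x$, $y$ and a general function of weight $1$. Modulo $\Z$ it depends only on the local divisor classes. So it is an integer if $r\mid a$, and otherwise it can be computed from $u_1,u_2,u_3^{r-\bar a}$.

For (3), give the $u_i$ the weights $1,1,r-1$. Then $x$, $y$ and a function of weight $-1$ have weighted orders at least $r+1$, $\bar a$ and $r-1$. Their intersection number on the cover is therefore at least $\bar a(r+1)$.
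\end{proof}

We refer to (2) as \emph{the congruence} at $\p$.

\section{Systems of parameters}\label{sec:hsop}

We say that $X$ is a \emph{sextic cover} if $R$ has a homogeneous system of parameters of degrees $(1,a,b,c)$.

\begin{lem}\label{crit}
$X$ is a sextic cover in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $a=3$ and $z$ vanishes on no component of $\Gamma$;
\item[\rm(ii)] $a\ne3$ and the indices of all points of $\Gamma$ divide $c$;
\item[\rm(iii)] $\Gamma$ is integral;
\item[\rm(iv)] the class is No.~$512$ or $550$, $\Gamma=3C$, and $\gamma_\p(C)=1/c$ at the point $\p$ of index $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The ring $T=\Rb/(z)$ is Cohen--Macaulay of dimension one. By \eqref{hilb}, $T_n=0$ for $n\equiv3\bmod c$, and also for $n\equiv4$ if $c\ge6$. A point of index $r$ on ${\rm Proj}\,T$ makes $T_n\ne0$ for large multiples $n$ of $r$. By Table~\ref{tab}, all its points therefore have index $c$. Since $\dim T_c=\dim T_{jc}$ for all $j\ge1$, the space $T_c$ contains all sections of the trivial bundle $\OO(c)$ on ${\rm Proj}\,T$. One of them vanishes nowhere.

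(ii) Here $b=c$. On a projective curve with $H^1(\OO)=0$, a line bundle is determined by its degrees on the components, so an ample one is globally generated. Take two general sections of $\OO_\Gamma(c)$.

(iii) For $a=3$ use (i). Otherwise $\chi_\Gamma(c)=1+c\deg\Gamma$ by \eqref{hilb}. So all $o_\p(c)$ vanish, and (ii) applies.

(iv) By Lemma~\ref{local}(3), $S$ is quasi-smooth at $\p$. It has coordinates $u,u'$ of weights $1,-1$ with $C=\{u=0\}$. Suppose that $z|_S$ vanishes to order $j\ge1$ along $C$. Then $j\le2$, since $z\ne0$ in $\Rb$. The section $z^3/y^j$ is regular on the normalization of $S$ and nonzero on $C$, where it has degree $3(b-j)\cdot2/bc<6/c$. But $b=c-2$, so $(z/u^j)|_C$ is divisible by $u'^{\,j+2}$. The section thus has order at least $9/c$ at $\p$, a contradiction. Now apply (i).
\end{proof}

\begin{prop}\label{hsop}
If ${\rm ac}_X=4$, or if the class is No.~$501$ or $512$, then $X$ is a sextic cover.
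\end{prop}

\begin{proof}
We may assume that $\Gamma$ is not integral. We write $\alpha_r$ for $\alpha_\p$ at a point of index $r$.

\class{No.~501} Since $\deg\Gamma=3/24$, some component has degree $1/24$, and so $\sum\alpha_\p=25/24$. This forces $\alpha_8=3/8$, with $2/3$ coming from points of index $3$. Then $\chi(4)=1+\frac16-\frac32-\frac23<0$, a contradiction.

\class{No.~512} As $\Rb_4=0$, each component has $\chi(-1)=0$ by \eqref{link}. With $\chi(1)\ge0$, this gives $\sum(\alpha_\p+\gamma_\p)\le2$. So a component has at most two non-Gorenstein points, and if it has two, then $\alpha_\p+\gamma_\p=1$ at both. Measure degrees in units of $1/105$, so that $\deg\Gamma=18$. A component with one such point has degree $15$. For two points the possibilities are:
\[
\begin{array}{c|cccccccc}
\text{degree}&3&5&6&7&9&10&12&14\\\hline
\alpha&\frac35,\frac37&\frac13,\frac57&\frac15,\frac67&\frac23,\frac25&\frac45,\frac27&\frac23,\frac37&\frac25,\frac57&\frac13,\frac45
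\end{array}
\]
Degree $3$ has $\chi(3)<0$, and degree $10$ has $\chi(4)<0$. Degree $9$ requires $\gamma=1/5$ at the point $5'$, which has no coordinate of weight $-1$. The remaining partitions of $18$ are $6+12$, $5+6+7$ and $6+6+6$. The first gives a cycle. So does the second, since the congruence forces the curves of degrees $5$ and $7$ to share their point of index $3$. In the third the three curves coincide, and Lemma~\ref{crit}(iv) applies.

\smallskip
For the other classes assume ${\rm ac}_X=4$. By \eqref{hilb}, $\Rb$ needs six generators of degrees $b$, $c$, $\deg e_{ij}$. Hence these generate $\Rb$, and they satisfy no relation of degree less than $2\deg e_{00}$. The index of a point of $X$ is the greatest common divisor of the degrees of the generators of $R$ not vanishing there.

\class{No.~308, 1766} The last remark shows that $y\ne0$ at points of index $a$. So Lemma~\ref{crit}(ii) applies.

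\class{No.~550, 577, 872, 878} In the same way, $y\ne0$ at points of index $3$. Also $z\ne0$ at the point of index $4$ in No.~550, and at the point of index $2$ in No.~577. So the indices on $\Gamma$ divide $\ell=12,10,5,4$ respectively, while $\deg\Gamma=\frac3{12},\frac3{10},\frac25,\frac24$.

Suppose that $z$ vanishes on a component $C$. The indices on $C$ divide $c$. Hence $\deg C=1/c$, and the residual curve $C'$ has degree $1/\ell$ and is integral. By \eqref{link}, $\Rb_n\to H^0(\OO_C(n))$ is onto for $n\ge3$, so $\chi_C(b)=0$.

In No.~872, $C$ has $\alpha_5=1/5$, so $\OO_C(1)$ has a section, a contradiction. In the other classes we use $\chi_C(b-c)=-1$. By \eqref{link}, $z$ annihilates a nonzero element of degree $3+c-b$. This is a relation of degree $3+c<2\deg e_{00}$, again a contradiction. So Lemma~\ref{crit}(i) applies.
\end{proof}

\section{Sextic algebras and pure spinors}\label{sec:alg}

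Let $R$ be a commutative algebra of rank six over a $\C$-algebra $B$. A \emph{frame} is a $B$-linear form $\varphi$ on $R$ together with a basis $1,e_{00},e_{01},e_{10},e_{11},\sigma$, subject to two conditions. First, the only nonzero pairings of basis elements under $\langle u,v\rangle=\varphi(uv)$ are
\[
\langle1,\sigma\rangle=\langle e_{00},e_{11}\rangle=-\langle e_{01},e_{10}\rangle=1.
\]
Second, $\varphi(e_{00}e_{11}e)=\varphi(e_{01}e_{10}e)$ for each $e=e_{ij}$. Then $\varphi(ee'e'')$ depends only on the sum $(i,j)$ of the three index pairs, and we call it $m_{ij}$. The group ${\rm SL}_2\times{\rm SL}_2$ acts on frames through the two indices, and so does transposition.

\begin{lem}\label{frame}
Let $R$ be a graded Gorenstein ring, free over a positively graded polynomial ring $B$ with a basis of degrees $0$, $\deg e_{ij}$, $N$. Then $R$ has a homogeneous frame.
\end{lem}

\begin{proof}
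Let $\varphi$ generate the $R$-module ${\rm Hom}_B(R,B)$. It has degree $-N$, so $\varphi(1)=0$. Graded Gram--Schmidt gives a basis $e_{ij}$ of $1^\perp/B\cdot1$ with the required pairings. Replacing lifts $e$ by $e+l(e)$, with $l(e)\in B$, adds $3l(e)$ to $\varphi(e_{00}e_{11}e)-\varphi(e_{01}e_{10}e)$. So there are unique lifts satisfying the second condition. They determine $\sigma$.
\end{proof}

The same construction works locally in families.

\begin{prop}[{cf.\ \cite{RS,D}}]\label{spin}
The $m_{ij}$ of a framed algebra form a pure spinor, and $R=B[e_{ij}]/(G_{ij})$. Conversely, $U_\A^{11}\to\Sp$ is finite and flat of degree six, with Gorenstein fibres.
\end{prop}

\begin{proof}
If the indices of $e,e'$ add up to $(i,j)$, then
\[
ee'=\langle e,e'\rangle\sigma+c_{ij}+\lambda(e,e'),\qquad c_{ij}=m_{ij}e_{11}-m_{i,j+1}e_{10}-m_{i+1,j}e_{01}+m_{i+1,j+1}e_{00},
\]
with $\lambda(e,e')\in B$. Write $\lambda_{ij}$ for it if $(i,j)\ne(1,1)$, and put $[ij|kl]=\langle c_{ij},c_{kl}\rangle$. Bracketing products of four $e$'s in two ways and applying $\varphi$ gives
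\begin{gather*}
\lambda_{00}=[00|11]-[01|10],\quad\lambda_{01}=[00|12]-[01|11],\quad\lambda_{02}=[01|12]-[02|11],\\
\lambda_{12}=[11|12]-[02|21],\quad\lambda_{22}=[11|22]-[12|21],\\
2\lambda(e_{00},e_{11})=[00|22]-[11|11],\quad2\lambda(e_{01},e_{10})=[11|11]-[02|20].
\end{gather*}
From $e_{00}^2e_{01}^2$ we also get $[00|02]=[01|01]$. This is $\omega_{01}=0$, where
\[
\omega_{ik}=m_{i0}m_{k3}-3m_{i1}m_{k2}+3m_{i2}m_{k1}-m_{i3}m_{k0}.
\]
Changing the frame yields $\omega_{01}=\omega_{02}=\omega_{03}+3\omega_{12}=\omega_{13}=\omega_{23}=0$ and the five transposed relations. Under \eqref{dict}, these span the quadrics \eqref{pure}.

Eliminating $\sigma$ from the multiplication table gives the $G_{ij}$, where we use $\omega_{02}=0$ in $G_{01}$. Their quadratic parts show that $B[e_{ij}]/(G_{ij})$ is spanned by $1$, the $e_{ij}$ and $e_{00}e_{11}$. So it equals $R$.

For the converse, consider the $\C$-algebra $\C^6$. It has a $5$-dimensional family of nondegenerate $\varphi$ with $\varphi(1)=0$, and each extends to a $6$-dimensional family of frames. Each spinor arises from only finitely many of these frames, so the resulting spinors are dense in $\Sp$. The coordinate ring of $U_\A^{11}$ thus has six generators and rank six over the domain $\C[\Sp]$, and is free. The fibre over the vertex is Gorenstein, and hence so are all fibres.
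\end{proof}

In particular, $X$ is a sextic cover if and only if ${\rm ac}_X=4$, and then $X=X_\psi$ for some $\psi$.

\section{Normal forms of the spinor}\label{sec:nf}

Let $X=X_\psi$ be prime. The spinor $\psi$ vanishes nowhere on $\PP(1,a,b,c)$. Indeed, over a zero the cone ${\rm Spec}\,R$ would have embedding dimension $8$, whereas away from its vertex it has only hypersurface singularities. Put
\[
Z=\{\xi=0\}\subset\PP(1,a,b,c).
\]

\begin{lem}\label{two}
Over a point of ${\rm Spec}\,B$ where $\xi=0$, the fibre of ${\rm Spec}\,R$ meets the line $\{e_{00}=2m_{11},\ e_{01}=m_{12},\ e_{10}=m_{21}\}$ in a scheme of length two.
\end{lem}

\begin{proof}
By $G_{22}$ the length is at most two. By $G_{00},G_{01},G_{10}$, the ideal of the line annihilates $u=e_{00}+m_{11}$ in the fibre algebra. The elements $u$ and $ue_{11}$ are independent, since $\varphi(u)=0$ and $\varphi(ue_{11})=1$.
\end{proof}

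\begin{lem}\label{big}
$Z$ contains no point with stabilizer of order $r\ge4$.
\end{lem}

\begin{proof}
Over such a point, the stabilizer acts on the scheme of Lemma~\ref{two}, whose coordinate $e_{11}$ has some weight $j\bmod r$. If the scheme is nonreduced, then $j$ is a cotangent weight at a point of $X$ of index $r$. If it is reduced, then either $j=0$ and $X$ has two points of index $r$, or $j=r/2$ and $X$ has a point of index $r/2$. The pairs $(r,j)$ are:
\[
\begin{array}{c|c|c|c|c|c|c}
308&501&512&550&872&577&878\\\hline
(5,0),(6,4)&(6,4),(8,2)&(5,4),(7,2)&(4,0),(6,2)&(5,2)&(4,3),(5,2)&(4,2)
\end{array}
\]
Each possibility contradicts \eqref{weights} or the basket.
\end{proof}

\begin{lem}\label{finite}
$Z$ is finite.
\end{lem}

\begin{proof}
In No.~308, Lemma~\ref{big} shows that $x,\xi_2,\xi_3,\xi_4$ generate $B$, which suffices.

In the other classes, $m_{20}$ or $m_{02}$ involves a variable of degree $c$. For $c\ge4$ this is Lemma~\ref{big}. In No.~1766, $Z$ would otherwise contain the line $\{x=y=0\}$, and Lemma~\ref{two} would give infinitely many points of index $3$ on $X$. After transposing if necessary (when $\delta=1$) and changing coordinates, we have $m_{20}=w$ and $m_{02}=\kappa w+m'$, with $\kappa\in\C$ and $m_{00},m_{01},m_{10},m'\in\C[x,y,z]$.

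If $Z$ is infinite, these four forms are divisible by an irreducible $\pi\in\C[x,y,z]$ of degree at most $d+2\le\deg e_{00}$. The transpose of $\omega_{01}=0$ shows that $\pi\mid m_{11}$. Therefore $G_{00}\equiv e_{00}^2-\kappa w^2\bmod\pi$, and $R/(\pi)$ is not a domain. But $R_n=B_n$ for $n<\deg e_{00}$, so $\pi$ is irreducible in the UFD $R$. This is a contradiction.
\end{proof}

\begin{prop}\label{nf}
The number $k=\deg Z$ is $0$ or $1$, or possibly $2$ in No.~$501$, and $\psi$ is of type $k$. The number $k$ depends only on $X$ and is locally constant in families.
\end{prop}

\begin{proof}
We use the Koszul complex $(\Lambda^\bullet B^5,\xi\wedge)$, in which $\eta$ is a cocycle. Note that $\xi\neq0$ and $\eta$ determine $\zeta$. If $Z$ is empty, then $(\xi)$ has height four, so $H^3=0$. Hence $\eta=A\wedge\xi$ and $\psi=e^A\xi$.

Let $Z\ne\emptyset$. We first show that $Z$ is a complete intersection $\{g_1=g_2=g_3=0\}$. In No.~308 take $g=(\xi_2,\xi_3,\xi_4)$. In the other classes, two of the $\xi_i$ can be taken as variables $g_2,g_3$, with $B/(g_2,g_3)=\C[x,s]$ and $r:=\deg s=3$; in No.~1766, $r=2$ is also allowed. This follows from Lemma~\ref{big} when $b\ge4$. When $b=3$, it holds because otherwise $(\xi)\subset(x,w)$, contrary to Lemma~\ref{finite}. Let $g_1$ be the greatest common divisor of the other three $\xi_i$ in $\C[x,s]$.

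Now $\xi=\Phi g$, and $(g)/(\xi)$ has finite length. So the map ${\rm Ext}^3(B/(g),B)\to{\rm Ext}^3(B/(\xi),B)$ is bijective. This is the map induced by $\Lambda^\bullet\Phi$ on the third Koszul cohomology of $g$ and of $\xi$. Hence $\eta=f\Lambda^3\Phi+A\wedge\xi$, and $\psi=e^A(\Phi g+f\Lambda^3\Phi)$. As $\psi$ vanishes nowhere, $f\Lambda^3\Phi$ vanishes nowhere on $Z$.

It remains to find $\deg g_1$ outside No.~308. If $x\nmid g_1$, then $r\mid\deg g_1$. If $x\mid g_1$, then $f$ is nonzero at the $s$-point. So $r$ divides $\deg f=\deg g_1-r+3\delta+3$, and again $r\mid\deg g_1$. The three remaining $\xi_i$ have degrees less than $2r$, except in No.~501, where the degrees are $4,5,6$. Thus $g$ has degrees $(ka,b,c)$ up to order, with $k$ as stated.

At a point of $Z$ some $\eta_{ijl}$ is nonzero. So $\xi\wedge\eta=0$ shows that $Z$ is locally cut out by three equations, also in any deformation. Hence $Z$ deforms flatly. Finally, the systems of parameters and frames of a given $X$ form a connected space up to transposition, and transposition preserves $Z$.
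\end{proof}

Conversely, a nowhere vanishing $\psi$ of type $0$ has $Z=\emptyset$. One of type $k>0$ has $Z=\{g=0\}$, since $\Phi g=0$ and $g\ne0$ imply $\Lambda^3\Phi=0$. So the type of $X$ is unique.

\section{Relation with $\Pi_\A^{14}$}\label{sec:Pi}

We use the coordinates and the equations $F_1,\dots,F_9$ of \cite[Def.~1.1]{T1}, with $L_{246}=1$.

\begin{prop}\label{Pi}
A prime sextic cover $X$ is a weighted complete intersection in $\Pi_\PP^{14}$ if and only if $Z=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $X$ is such an intersection. The Hilbert series determines the degrees of the eleven hypersurfaces. These degrees, and those of all coordinates other than $s_3$, are less than $\deg s_3=\deg e_{11}$ (see \cite[Table~1.1]{T1}). If $Z\ne\emptyset$, then by Lemma~\ref{two} the punctured cone over $X$ contains a scheme of length two on which only $s_3$ varies. The coefficients of $s_3$ in $F_1,\dots,F_8$ vanish there, so $p_1=\dots=p_4=u=v=s_1=s_2=0$. Then $F_9$ gives $s_3=0$. All the $F_i$ are quadratic forms in these nine variables, so the cone has embedding dimension at least $19-11=8$ there. This is impossible.

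For the converse we compute the spinor of $\Pi'=\Pi_\A^{14}\cap\{L_{245}=0\}$. Let $B'$ be the polynomial ring in $p_1,p_2,p_4,u,s_1$ and the eight variables
\[
\tau=(t_1,t_2,L_{136},L_{135},L_{126},L_{124},L_{125},L_{123}).
\]
Setting these thirteen variables to zero leaves an algebra of length six in $p_3,v,s_2,s_3$. As $\Pi_\A^{14}$ is Gorenstein, $\C[\Pi']$ is Gorenstein and free over $B'$. It is graded for arbitrary $d$ and $\delta$, and the degrees of $\tau$ are
\[
2,\quad3,\quad2\delta,\quad3\delta,\quad\delta+1,\quad\delta+2,\quad2\delta+1,\quad2\delta+2.
\]
Normalize $\varphi(p_3s_3)=1$. By the $F_i$, the only other nonzero pairings of $p_3,v,s_2,s_3$ are $\varphi(vs_2)=1$ and $\varphi(s_3^2)=L_{126}$. So, up to adding elements of $B'$, a frame is
\[
(e_{00},e_{01},e_{10},e_{11})=(p_3,\ v,\ -s_2,\ s_3-\tfrac12L_{126}p_3).
\]
The added elements do not affect those $m_{ij}$ with $i$ or $j$ in $\{0,3\}$. Multiplying $F_1,F_5,F_6,F_7$ by the $e_{ij}$ and applying $\varphi$, we find $\xi\equiv(-p_2,-p_1,u,p_4,s_1)\bmod(\tau)$, and modulo $(\tau)^2$
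\begin{align*}
m_{03}&\equiv t_1p_1-t_2p_2,& m_{13}&\equiv\tfrac12L_{126}u+L_{124}p_1+t_2p_4,\\
m_{30}&\equiv-3L_{136}p_4-L_{135}p_2,& m_{23}&\equiv t_2s_1+L_{125}u-L_{123}p_1.
\end{align*}
Thus $\xi$ is a regular sequence, and $\psi=e^A\xi$. By the gradings, $A$ depends only on $\tau$, and $A_{12}=A_{14}=0$. Comparing with $\eta_{ijl}=A_{ij}\xi_l-A_{il}\xi_j+A_{jl}\xi_i$ gives, modulo $(\tau)^2$,
\[
(A_{13},A_{23},A_{15},A_{45},A_{24},A_{34},A_{25},A_{35})\equiv(t_1,t_2,-3L_{136},-L_{135},-\tfrac12L_{126},-L_{124},-L_{125},L_{123}).
\]
So these eight entries and the $\xi_i$ are free generators of $B'$. In other words, $\Pi'$ is the universal algebra for spinors $e^A\xi$ with $A_{12}=A_{14}=0$.

Now let $X$ have spinor $e^A\xi$. Consider the changes of frame
\begin{equation}\label{unip}
e_{i1}\mapsto e_{i1}+\kappa e_{i0},\qquad e_{1j}\mapsto e_{1j}+\kappa'e_{0j}.
\end{equation}
They act on $\xi$ by unipotent matrices. Treating $\xi,A,\kappa,\kappa'$ as indeterminates, we see that they preserve the form $e^A\xi$. The entries $m_{03}$ and $m_{30}$ show that they replace $A_{12},A_{14}$ by $A_{12}+3\kappa$ and $A_{14}-3\kappa'$. So we may assume $A_{12}=A_{14}=0$, and then $R=\C[\Pi']\otimes_{B'}B$ for a graded map $B'\to B$.

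It remains to see that $B'[x]\to B$ is onto, since its kernel is then generated by a regular sequence. Outside No.~501, the degrees of the $\xi_i$ and the emptiness of $Z$ force $x$ and the $\xi_i$ to generate $B$. In No.~501 they force $z$ and $w$ to occur linearly. If $y$ occurred in neither $t_2$ nor $L_{126}$, it would give a cotangent vector of weight $3$ at the $s_1$-point, which has index $8$. This contradicts \eqref{weights}.
\end{proof}

\section{Construction of the nine new families}\label{sec:exist}

\subsection{Singularities of $U_\A^{11}$}

For $0\ne\xi\in\C^5$, let $\Sp_\xi$ and $U_\xi$ be the fibres of $\Sp$ and $U_\A^{11}$ over $\xi$. If $\xi_i\ne0$, the six entries of $\eta$ containing the index $i$ are coordinates on $\Sp_\xi\simeq\A^6$. The operators $e^A$ act transitively on $\Sp_\xi$. Using \eqref{unip}, we may assume that $m_{00}=0$ or $m_{01}=m_{10}=0$.

\begin{lem}\label{sing}
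Under this assumption, $U_\xi$ is smooth unless $\xi$ has a single nonzero entry, which is $m_{02}$, $m_{20}$ or $m_{00}$. In these three cases the following hold along $U_\xi$.

\noindent{\rm(i)} For $m_{02}$: $U_\A^{11}$ is a hypersurface in a variety smooth over the $\xi$-space, and the differential of its equation is $-m_{02}\,dm_{20}$ modulo $dm_{00},dm_{10}$.

\noindent{\rm(ii)} For $m_{20}$: the same holds with $-m_{20}\,dm_{02}$ modulo $dm_{00},dm_{01}$.

\noindent{\rm(iii)} For $m_{00}$: the singular locus of $U_\A^{11}$ has codimension seven.
\end{lem}

\begin{proof}
If $m_{00}=0\ne m_{01}$, the Jacobian of $(G_{00},G_{01},G_{02},G_{10})$ with respect to $(e_{10},e_{11},m_{23},m_{31})$ is triangular with determinant $m_{01}^4$. The case $m_{00}=0\ne m_{10}$ is its transpose.

Let $m_{01}=m_{10}=0\ne m_{02}$. Then $G_{01},G_{02},G_{12}$ eliminate $e_{10},e_{11},m_{32}$ in turn, and $e_{11}-2m_{22}$ becomes independent of $m_{22}$. If $m_{00}\ne0$, the remaining equation $G_{00}$ has derivative $-3m_{00}$ in $m_{22}$. If $m_{00}=0$, then $m_{11}=0$ and $G_{00}=e_{00}^2-m_{02}m_{20}$, which is smooth for $m_{20}\ne0$. If also $m_{20}=0$, then $e_{00}=e_{10}+2m_{21}=0$ at all points of $U_\xi$, and differentiating $G_{00}$ gives (i). Transposition treats $m_{20}\ne0$ and gives (ii).

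For (iii), the group action reduces us to the slice $m_{00}=1$, $m_{01}=m_{10}=0$. Here $m_{13}=-3m_{02}m_{11}$ and $m_{31}=-3m_{20}m_{11}$. Put
\[
l=e_{00}+m_{11},\quad u=e_{01}-m_{12},\quad v=e_{01}+2m_{12},\quad\theta=e_{11}-2m_{22}-3m_{11}(e_{00}-2m_{11}),
\]
and let $u',v'$ be the transposes of $u,v$. With $m_{02},m_{20},m_{03},m_{30},m_{11}$, these are coordinates on $\{G_{00}=0\}$. The equations
\[
G_{01}=lu+m_{02}v'-m_{03}m_{20},\qquad G_{02}=uv+m_{03}u'-m_{02}\theta
\]
and their transposes are four of the five Pfaffians of a generic skew $5\times5$ matrix. The slice is Cohen--Macaulay of dimension eight, so it is the product of $\A^1$ with the cone over $G(2,5)$.
\end{proof}

\subsection{Quasi-smoothness and primeness}

\begin{prop}\label{exist}
Let $k\in\{0,1\}$, or $k=2$ in No.~$501$. There is a $\psi$ of type $k$ such that $X_\psi$ is a quasi-smooth prime $\Q$-Fano threefold of the given class, with $\{x=0\}$ quasi-smooth.
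\end{prop}

\begin{proof}
For $k=0$ this is Takagi's theorem together with Proposition~\ref{Pi}. For $k=1$ take $g=(y,z,w)$, and for $k=2$ take $g=(y^2-x^6,z,w)$. Let $f$ be a power of $x$, and let $\Phi,A$ be very general.

Then $\xi=\Phi g$ vanishes only on $\{g=0\}$. Indeed $(\xi)=(g)$, because three of the $\xi_i$ have the degrees of the $g_j$. The only exception is No.~501 with $k=1$, where $(\xi)=(xy,y^2,z,w)$.

\smallskip\noindent\textbf{Step 1: along $S=\{x=0\}$.} Modulo $x$, the spinor is a general one of the form $e^{\bar A}\bar\xi$ over $\bar B=\C[y,z,w]$. Takagi's $K3$ surface also has this form. So $S$ is quasi-smooth with the same singularities as his surface. Hence $X_\psi$ is quasi-smooth along $S$, with the required quotient points.

\smallskip\noindent\textbf{Step 2: over $\{g=0\}$.} Work in the chart $x=1$. Smoothness along these finite fibres is an open condition on $(\Phi,A)$, so one example suffices. The degrees allow $A=0$ and $(m_{10},m_{02},m_{20})=(g_1,g_2,g_3)$, with $m_{32}=\pm1$ and all other entries zero. By $G_{00},G_{02},G_{20},G_{22}$, each fibre is supported at $e_{ij}=0$. There the differentials of $G_{20},G_{12},G_{21},G_{22}$ are $dg_1,dg_2,de_{00},de_{01}$ up to sign, and these are independent.

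\smallskip\noindent\textbf{Step 3: over $\{x=1,\ g\ne0\}$.} Consider the total space of the family with general parameters $(\Phi,A)$, at a point lying over $\q\in\A^3$. Varying $A$ gives all directions tangent to $\Sp_\xi$. Varying $\Phi$ moves $\xi_i(\q)$ alone, provided some $g_j(\q)\ne0$ has $\deg g_j\le\deg\xi_i$. We check the three exceptional cases of Lemma~\ref{sing}.

In case (i) we can move $m_{20}$, as its degree is at least $c$. So the total space is smooth. In case (ii) we can move $m_{02}$ if $d+2=c$. Otherwise $d+2=b$, and we move $\q$ in the direction of $z$. This changes $m_{02}$ to first order, and fixes $m_{00},m_{01}$, whose degrees are smaller. So again the total space is smooth. In case (iii), $m_{00}(\q)\ne0$ shows that all the $\xi_i$ can be moved. The total space is then smooth over $U_\A^{11}$.

Thus the total space is smooth outside a subset of codimension at least seven. By generic smoothness, $X_\psi$ is smooth over this open set.

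Consequently $X_\psi$ is quasi-smooth and terminal. By Proposition~\ref{spin} its ring is Gorenstein with Hilbert series \eqref{hilb}, and $K=\OO(N-1-a-b-c)=\OO(-1)$.

\smallskip\noindent\textbf{Step 4: primeness.} By the local Torelli theorem for its minimal resolution, $(S,H)$ has arbitrarily small equisingular deformations $S'$ with class group of rank one. The parameters $y,z,w$ and the frame deform. So $S'$ has a pure spinor over $\bar B$ whose part $\xi'$ has no zero on $\PP(a,b,c)$.

The third Koszul cohomology of $\xi'$ is ${\rm Ext}^3(\bar B/(\xi'),\bar B)$, which lives in degrees at most $-N$. The class of $\eta'$ has degree $-2d>-N$. So the spinor of $S'$ is again of the form $e^{A'}\xi'$. Therefore a very general surface of this form, in particular our $S$, has class group of rank one.

A divisor on $X_\psi$ that is numerically trivial on $S$ is numerically trivial, by the Hodge index theorem. So $X_\psi$ has Picard number one, and it is prime by Lemma~\ref{Cl}.
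\end{proof}

\section{Normality of the anticanonical divisor}\label{sec:normal}

An \emph{$A_{1,2}/4$-point} is the singularity $\{u_1^2+u_2^2+u_3^2+u_4^3=0\}/\frac14(1,1,3,2)$. Its basket is $2,4$, so it can occur only in No.~550.

\begin{prop}\label{normal}
Suppose that $X$ has only quotient points and $A_{1,2}/4$-points. Then $X$ is a sextic cover or $S$ is normal.
\end{prop}

We first record a consequence of linkage.

\begin{lem}\label{node}
Let $a=3$, and let $C$ be a component of multiplicity one in $\Gamma$ with $\chi_C(0)+\chi_C(3)=1$ and $\chi_C(1)=\chi_C(2)=0$. Suppose that $C$ meets $C'$ at a quotient point $\q$ of index $3$, and is quasi-smooth there. Then $\Gamma$ has a node on the index one cover of $\q$, and $S$ is quasi-smooth at $\q$.
\end{lem}

\begin{proof}
By \eqref{meet}, $C\cap C'$ is the reduced point $\q$. Let $C=\{u_1=u_2=0\}$ and write $(x,y)=(u_1,u_2)M$. Then $C'$ has ideal $(x,y,\det M)$, so $u_1,u_2,\det M$ are coordinates. Thus $M(\q)$ has rank one and $\Gamma$ is a node. As $y$ is invariant, it has no linear term, so $x$ has one.
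\end{proof}

\begin{proof}[Proof of Proposition~\ref{normal}]
Suppose that neither conclusion holds. Then $\Gamma$ is not integral, and the class is not No.~501 or 512. Let $\nu\colon S^\nu\to S$ be the normalization, and let $\Sigma\subset S$ be the conductor curve, with ideal $\nu_*\omega_{S^\nu}$. For an ample Weil divisor $D$ on a normal projective surface, $H^i(K+D)=0$ for $i>0$ \cite{Sak}. Also $H^2(\omega_{S^\nu})\simeq H^2(\OO_S)$. Hence
\begin{equation}\label{cond}
H^1(\OO_\Sigma(n))=0\quad(n\ge0),\qquad(R/x)_n\twoheadrightarrow H^0(\OO_\Sigma(n))\quad(n\ge1).
\end{equation}

Call a point of $X$ a \emph{base point} if its index does not divide $a$. All base points lie on $\Gamma$. If $\Sigma$ contains none, then $\OO_\Sigma(a)$ is globally generated, as in Lemma~\ref{crit}(ii). By \eqref{cond}, this forces $a=b$, and the pencil $\langle y,z\rangle$ is free on $\Sigma$.

So for $a<b$, the curve $\Sigma$ contains a base point $\p$. Let $n_\p$ be the sum of the $n_i$ with $\p\in C_i$. If $\p$ is a quotient point, Lemma~\ref{local} gives
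\begin{equation}\label{many}
n_\p\ge\bar a(r+1)/(r-1)\ge3.
\end{equation}

\class{No.~308} Every component has degree less than $1/6$, so it contains the point $5'$. Hence each base point lies on a single component. By \eqref{many}, some component $C$ has multiplicity $n\in\{3,4,5\}$ and degree $1/30$. Its base points contribute $5/6$ to $\sum\alpha$. Among them there is one of even index and one of index divisible by $3$. The congruences force $n$ to be prime to $6$, so $\Gamma=5C$. But then $C$ contains all four base points, which contribute at least $7/6$.

\class{No.~1766} By \eqref{many} and Lemma~\ref{local}(3), $\Gamma$ consists of four curves of degree $1/6$, counted with multiplicity, all with $\alpha_\p=1/3$. Each has $\sum\alpha=\frac12+\frac13+\frac13$. Distinct ones contain distinct points of index $2$, so there are at most two of them. They cannot contain all five points of index $3$.

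\class{No.~550} Here $\deg\Gamma=3/12$. A component of degree $1/12$ has $\sum\alpha=13/12$, so it contains the point $\p_4$ of index $4$.

Suppose first that all components have degree $1/12$. The point of index $6$ lies on a single component $C$, of multiplicity $n$, and $n\alpha_6\equiv1/2$. So $6\alpha_6$ is odd. Then $\alpha_4=1/4$, and points of index $3$ contribute $\frac56-\alpha_6$. If $\alpha_6=1/2$, then $\chi_C(3)<0$. Hence $\Gamma=3C$. If $\alpha_6=5/6$, Lemma~\ref{crit}(iv) applies. If $\alpha_6=1/6$, the normalized orbifold curve has canonical degree at least $-2+\frac34+\frac56+\frac23=\frac14$. But $S$ is quasi-smooth at the point of index $6$, so $C\not\subset\Sigma$. As $C\equiv H$ on $S^\nu$, adjunction bounds the canonical degree by $C^2=1/12$, a contradiction.

So $\Gamma$ is reduced, with components of degrees $1/12$ and $1/6$. By \eqref{many}, $\p_4$ is an $A_{1,2}/4$-point and lies on $\Sigma$. If both components contained $\p_4$, they would meet nowhere else. The congruences would then show that the first has no point of index $3$, and has $\alpha_6\in\{0,\frac12\}$. This is incompatible with $\sum\alpha=13/12$.

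Thus the coarse curve $\Gamma$ is smooth at $\p_4$. On the cover, its local parameter has no linear term and has intersection number $4$ with $\Gamma$. So $\Gamma$ has multiplicity at most two there. This forces the linear part of $y$ to be a nonzero multiple of $u_3$, and that of $x$ to be a nonzero form not dividing $u_1^2+u_2^2$. The cover of $S$ then has an $A_2$-singularity, contradicting $\p_4\in\Sigma$.

\class{No.~577} Measure the degrees of components in units of $1/30$, so that $\deg\Gamma=9$. A component contains the point $\p_2$ of index $2$ exactly when its degree is odd. One of degree $5$ contains no point of index $5$. For degrees $1,2,3,4$, the values $\alpha$ are respectively
\begin{equation}\label{577}
(\tfrac12,\tfrac13,\tfrac15),\qquad(\tfrac23,\tfrac25),\qquad(\tfrac12,\tfrac35),\qquad(\tfrac13,\tfrac45).
\end{equation}
Indeed, the degree determines the total contribution of each index, and splitting a contribution between two points makes one of $\chi(2),\chi(3),\chi(4)$ negative. If all components have degree at most $4$, the congruences say that the total degree through each point of index $5$ is $2\bmod5$. These totals are then $7$ and $2$.

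Suppose that $\Sigma$ has no point of index $5$. Then $\chi_\Sigma(n)-n\,H\cdot\Sigma$ is a sum of functions of periods $2$ and $3$. By \eqref{cond},
\[
6\,H\cdot\Sigma=\chi_\Sigma(3)+\chi_\Sigma(4)-\chi_\Sigma(0)-\chi_\Sigma(1)\le1.
\]
So $\Sigma$ is integral and of rational type, contains $\p_2$, and has $\chi_\Sigma(4)=1$. Hence $z(\p_2)\neq0$. A curve of degree $1$ has $\chi(4)=0$, so none occurs in $\Gamma$. By \eqref{many} at $\p_2$, all components have degree $3$. This contradicts the totals $7$ and $2$.

So $\Sigma$ contains a point $\p$ of index $5$, and $n_\p\ge5$. All components now have degree at most $4$. The total degree is $7$ through $\p$, and $2$ through the other point $\p'$ of index $5$. There is at most one component of degree $1$ through each of $\p,\p'$, as such components contain $\p_2$. Since $n_\p\ge5$, there is one through $\p$, of multiplicity at least three.

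Let $C$ be the component through $\p'$, and $\q$ its point of index $3$. By the congruence, another component contains $\q$, and it passes through $\p$. If $\deg C=1$, this gives a cycle through $\p_2$. If $\deg C=2$, Lemma~\ref{node} applies. The other component through $\q$ then has multiplicity one and $\alpha_\q=1/3$, so it has degree $4$ by \eqref{577}. But then $n_\p\le4$.

\class{No.~872, 878} Write $\Gamma=E+F$, where $E$ is the moving part, which is reduced, and $F$ is the fixed part. By Lemma~\ref{crit}(i), $F\ne0$.

We first show that $S$ is quasi-smooth at each point $\p$ of index $c$. We have $\deg\Gamma=6/3c$. A fixed component of degree $j/3c$ has $\gamma_\p\le3j/5$. This is clear for $j\ge2$. For $j=1$, the condition $\chi(2)\ge0$ leaves only the values $\alpha=(\frac23,\frac25)$ if $c=5$, and $(\frac13,\frac34)$ if $c=4$. A moving component of degree $j/3c$ carries a nonzero section from $R_{c-1}$, so it has $\gamma_\p\le(c-1)j/3c<3j/5$. Hence $\sum n_i\gamma_\p(C_i)<18/5$, and Lemma~\ref{local}(3) gives the claim.

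So the pencil is free on $\Sigma$, and $E$ is singular at a Gorenstein point of $X$. The components of $E$ are permuted transitively by monodromy, so they contain the same non-Gorenstein points. If there were several components, each would have degree less than $1/c$ and so contain two such points. With the singular point above, this would give $h^1(\OO_E)\ge2>h^1(\OO_\Gamma)$. Hence $E$ is an integral rational curve of arithmetic genus one, and its coarse curve has no other singularity.

Now $\chi_E(0)=0$, and $\chi_E(1)\ge0$ by \eqref{link}. So $\sum\alpha\le\deg E<2/c$. Thus $E$ has a single non-Gorenstein point $\q$, and $\alpha_\q=\deg E\in\{1/c,1/3\}$. In the first case \eqref{meet} gives $E\cap F=\emptyset$, although $\Gamma$ is connected. So $\deg E=1/3$. By \eqref{meet}, $E\cap F=\{\q\}$, and Lemma~\ref{node} applies.

The curve $F$ has degree $1/15$ or $1/6$. By the congruences and the list for $j=1$ above, it is integral, with $\alpha=(\frac23,\frac25)$ or $(\frac23,\frac14,\frac14)$. The surface $S$ is quasi-smooth along $F$. So, on the minimal resolution of $S^\nu$, $F$ becomes a $(-2)$-curve meeting each exceptional chain of length $r-1$ in its $r\alpha$-th curve from one end. Over $\q$, the curves $E$ and $F$ meet different exceptional curves. Take $F$, the curve over $\q$ that it meets, and the chains over the points of index $c$. These $(-2)$-curves are disjoint from $E$ and contain a configuration of type $E_6$.

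After resolving the pencil, this configuration lies in a fibre of a $\PP^1$-fibration. The lattice spanned by the components of such a fibre, modulo the fibre, is $\Z^n$ with the negative of the standard form. It does not contain $E_6$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We use the following results on a $\Q$-Fano threefold $X$.
\begin{enumerate}
\item[(a)] Its deformations are unobstructed \cite{S1}.
\item[(b)] It deforms to one with only quotient points and $A_{1,2}/4$-points \cite{S2}.
\item[(c)] If $S\in|-K_X|$ has isolated singularities, then $(X,S)$ deforms to a pair in which both members are quasi-smooth \cite{S3}.
\item[(d)] If $X$ is $\Q$-factorial, so are its small deformations \cite[12.1.10]{KM}.
\end{enumerate}
Small deformations preserve the numerical data and the Picard number. So primeness is an open condition by (d) and Lemma~\ref{Cl}. By (a), distinct deformation families are disjoint.

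\subsection{Deformations of the $K3$ section}

Suppose that $X$ is prime, and that $X$ and $S$ are quasi-smooth. As in \cite{Be}, consider
\[
0\to\Omega_X^2\to T_X(-\log S)\to T_S\to0.
\]
Since $\OO_S(1)$ has no cohomology, $H^i(T_X(-\log S))=H^i(T_X)$. We have $H^0(T_S)=H^2(T_S)=0$ and $h^1(T_S)=20-\sum(r-1)$, the sum being over the basket. The map $H^1(T_S)\to H^2(\Omega^2_X)=\C$ is dual to the restriction $H^1(\Omega_X^1)\to H^1(\Omega_S^1)$. It is therefore onto, and its kernel is the tangent space to the equisingular deformations of $(S,H)$. Hence $H^0(T_X)=H^2(T_X)=0$ and
\begin{equation}\label{hodge}
h^1(T_X)=h^{2,1}(X)+19-\sum(r-1).
\end{equation}

Moreover, the deformations of $X$ map smoothly onto those of $(S,H)$. A very general one thus has ${\rm Cl}\,S=\Z H$, by the local Torelli theorem and Lemma~\ref{Cl}. As $H^0(\OO_S(n))=0$ for $0<n<a$, its curve $\Gamma$ is integral. By Lemma~\ref{crit}, it is a sextic cover.

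\subsection{The number of families}

Together with (b), Proposition~\ref{normal} and (c), this shows that every deformation family contains sextic covers. These form an open subset of the moduli stack. By Proposition~\ref{nf}, that subset is the disjoint union of the open subsets on which $k=0$, $k=1$ and, for No.~501, $k=2$. Each of them is the image of an open subset of the affine space of parameters $(\xi,A)$ or $(g,\Phi,f,A)$. Each is nonempty by Proposition~\ref{exist}, and is therefore irreducible and unirational. Their closures are the families $\F_k$.

This proves (1). Assertions (3) and (4) follow from Propositions~\ref{hsop}, \ref{spin}, \ref{nf} and~\ref{Pi}. For (2), only the two numerical statements remain.

\subsection{Moduli and Hodge numbers}

Put $p(n)=\dim B_n$. The Koszul complex of $\xi$ is exact at $\Lambda^1$ and $\Lambda^2$. So the spinors of type $0$ form a variety of dimension
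\[
D=\sum_ip(d+\varepsilon_i)+\sum_{i<j}p(\varepsilon_i+\varepsilon_j)-\sum_ip(\varepsilon_i-d).
\]
For type $1$, the point $Z$ has three parameters and imposes five conditions on $\xi$, and $f\bmod(g)$ has one parameter. For type $2$, the vanishing of $\xi_1,\xi_2$ imposes four conditions, $Z$ is determined by $\xi$, and $f\bmod(g)$ has two parameters. So the spinors of type $k$ form a variety of dimension $D-k$.

For a given $X$, the systems of parameters form a space of dimension
\[
D'=\dim R_1+\dim R_a+\dim R_b+\dim R_c.
\]
The form $\varphi$ adds one dimension. The basis $e_{ij}$ adds four, namely two scalings and the two parameters in \eqref{unip}. The graded automorphism group of $R$ acts freely on these choices, and has dimension one for general $X$, since $H^0(T_X)=0$. Hence $\dim\F_k=D-k-D'-4$. The values are:
\[
\begin{array}{c|cccccccc}
\text{No.}&308&501&512&550&872&577&878&1766\\\hline
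D&31&37&36&37&39&32&34&38\\
D'&11&14&13&13&13&11&12&13\\
\sum(r-1)&17&16&16&15&14&15&14&12
\end{array}
\]
Thus $\dim\F_k=\mu-k$, and \eqref{hodge} gives $h^{2,1}=h-k$. This proves Theorem~\ref{main}.\qed

\end{document}
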